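# A short proof of posterior sampling up to the AMP threshold in the random linear model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui, Yu and Liu showed that stochastic localization driven by approximate message passing (AMP) samples the smoothed posterior of the Gaussian linear model, in normalized KL divergence, at every noise level below the AMP threshold. We give a short proof that quotes only state evolution, the I-MMSE identity and textbook information theory. It uses no replica formula, overlap concentration, PDE, stochastic calculus or stability estimate for AMP. It also gives the exact limit of the divergence on path space and an explicit step size.

## 1. The theorem

**Model.** Fix $\alpha,\Delta>0$ and a probability measure $P_0$ on $[-B,B]$ with second moment $v$. We observe $\phi$ and
$$y=\phi\theta+\sqrt{\Delta/\alpha}\,w .$$
Here $\theta\sim P_0^{\otimes N}$, the $M\times N$ matrix $\phi$ has i.i.d. $\mathcal N(0,1/M)$ entries, and $w$ is standard Gaussian, all independent. We let $N\to\infty$ with $M/N=\alpha$.

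Put $z_t=t\theta+W_t$, where $W$ is an independent standard Brownian motion in $\mathbb R^N$. Given $(\phi,y)$, the vector $\theta$ is a posterior sample. So the conditional law $P_{z_T/T}$ of $z_T/T$ is the posterior smoothed by Gaussian noise of variance $1/T$.

For $X\sim P_0$ and an independent $G\sim\mathcal N(0,1)$, write
$$i(s)=I(X;\sqrt s\,X+G),\qquad \psi(s)=\mathbb E\big(X-\mathbb E[X\mid \sqrt s\,X+G]\big)^2 .$$
The function $\psi$ is continuous and nonincreasing, with $\psi(s)\le\min(v,1/s)$ and $\psi(\infty)=0$.

**Threshold.** For $t\ge0$ define
$$E_0(t)=v,\qquad E_{k+1}(t)=\psi\Big(t+\frac{\alpha}{\Delta+E_k(t)}\Big).$$
By induction, $E_k(t)\in[0,v]$ is nonincreasing in both $k$ and $t$. Its limit $E_\infty(t)$ solves
$$E=\psi\Big(t+\frac{\alpha}{\Delta+E}\Big).\tag{1}$$
As in [1, 4], $\Delta_{\rm AMP}$ is the supremum of those $\Delta$ such that (1), at $t=0$, has a unique solution for every noise value in $[0,\Delta]$. Note that at noise value zero, $E=0$ is a solution.

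**Algorithm** (Algorithm 1 of [1]). Fix $t\ge0$ and put $\gamma_k=\alpha/(\Delta+E_k(t))$. Let $\eta_k(u,z)$ be the mean of the probability measure proportional to
$$\exp\{(\gamma_ku+z)x-(\gamma_k+t)x^2/2\}\,P_0(dx).$$
On input $z\in\mathbb R^N$, AMP starts from $\hat\theta^0=0$, $r^0=y$ and iterates
$$u^k=\hat\theta^k+\phi^{\top}r^k,\qquad \hat\theta^{k+1}=\eta_k(u^k,z),\qquad r^{k+1}=y-\phi\hat\theta^{k+1}+\frac{r^k}{M}\sum_{j=1}^N\partial_u\eta_k(u^k_j,z_j),\tag{2}$$
with $\eta_k$ applied coordinatewise. Denote the $K$-th iterate by $\hat\theta^K(z,t)$.

Given $T>0$ and a step size $\delta=T/L$ with $L\in\mathbb N$, the sampler sets $\tilde z_0=0$ and
$$\tilde z_{(l+1)\delta}=\tilde z_{l\delta}+\delta\,\hat\theta^K(\tilde z_{l\delta},l\delta)+\sqrt\delta\,\xi_l,\qquad 0\le l<L,$$
with independent standard Gaussian vectors $\xi_l$. It returns $\theta^{\rm alg}=\tilde z_T/T$.

Let $\mathsf P$ and $\mathsf Q$ be the laws of $(z_{l\delta})_{1\le l\le L}$ and $(\tilde z_{l\delta})_{1\le l\le L}$ given $(\phi,y)$. Let $P_{\theta^{\rm alg}}$ be the law of the output given $(\phi,y)$.

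> **Theorem.** Let $0<\Delta<\Delta_{\rm AMP}$ and $T>0$.
>
> **(a)** For every $\varepsilon>0$ there are $K$ and $\delta$, independent of $N$, such that with probability $1-o_N(1)$ over $(\phi,y)$,
> $$\frac1N D_{\rm KL}\big(P_{z_T/T}\,\big\|\,P_{\theta^{\rm alg}}\big)\le\varepsilon .$$
> Any $\delta=T/L$ with $\delta v<2\varepsilon$ works, for all large enough $K$.
>
> **(b)** For every fixed $K$ and $\delta=T/L$,
> $$\frac1N D_{\rm KL}(\mathsf P\|\mathsf Q)\ \longrightarrow\ \frac\delta2\sum_{l=0}^{L-1}E_K(l\delta)-\frac12\int_0^TE_\infty(t)\,dt\qquad\text{in }L^1 .$$

## 2. Previous work and what is new

Algorithmic stochastic localization is due to El Alaoui, Montanari and Sellke [2]. Montanari and Wu [3] applied it to posteriors. For the linear model they proved a Wasserstein guarantee at sufficiently large measurement rate.

The first sentence of (a) is the main theorem of Cui, Yu and Liu [1, Theorem 1]. Theirs is the only proof of it that I know. Besides state evolution, it uses:

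1. the replica formula and the optimality of AMP at $t=0$, from [4, 5];
2. a relation between the signal and measurement MMSEs, from [4], which rests on overlap concentration;
3. a uniqueness argument for a PDE, to carry optimality to $t>0$;
4. Girsanov's theorem, with Lipschitz estimates for the AMP iterates in $z$ and $t$.

The discrete-time analysis of Reeves and Pfister [6] can replace item 4. That leaves the main difficulty, items 1–3, which is to show that AMP approximates the posterior mean. A bound on the expected divergence is also not enough for (a), because Markov's inequality does not give failure probability $o_N(1)$ at fixed $K$ and $\delta$.

The contributions of this paper are the following.

- **Items 1–3 are removed.** Only an upper bound on the mutual information at $t=0$ is needed, and Lemma 3 proves it from the maximum-entropy property of the Gaussian and a tangent line to the logarithm. The bound itself is known asymptotically [8, 4, 5]. The proof here needs no concentration.
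- **The high-probability statement** follows from the nonnegativity of KL divergence.
- **The conclusion is sharper.** It includes the exact limit (b) and the explicit step size in (a).

Several ideas are borrowed. Lemma 1 is Proposition 1 of [1] and Lemma 5 is the identity of [6]; both are reproved here. Comparing areas under error curves goes back, for this model, to Montanari and Tse [9]. Adding one measurement at a time is the method of Reeves and Pfister [7]. Interpolating with a Poisson number of constraints comes from diluted spin glasses [10]. The interpolation path is a characteristic line in the Hamilton–Jacobi view of mean-field models [11].

The separate, conditional Wasserstein statement of [1] is not treated here.

## 3. The two quoted results

Both hold at every noise level, and neither says that AMP is optimal.

**I-MMSE** [12, Theorem 2]. If $V$ is a square-integrable random vector and $Z$ is an independent standard Gaussian vector, then
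$$\frac{d}{ds}I(V;\sqrt s\,V+Z)=\frac12\,\mathbb E\big\|V-\mathbb E[V\mid\sqrt s\,V+Z]\big\|^2 .$$
In particular, $i'=\psi/2$.

**State evolution** ([13]; [14, Theorem 14]; with side information, [15, Theorem II.1 and its corollary]). Let the pairs $(\theta_j,z_j)$ be i.i.d., square-integrable and independent of $(\phi,w)$. Let each $\eta_k$ and $\partial_u\eta_k$ be Lipschitz. Then the iterates (2) satisfy $N^{-1}\|\theta-\hat\theta^k\|^2\to\mathcal E_k$ in probability, where $\mathcal E_0=v$ and
$$\mathcal E_{k+1}=\mathbb E\Big(\theta_1-\eta_k\big(\theta_1+\sqrt{(\Delta+\mathcal E_k)/\alpha}\;G,\ z_1\big)\Big)^2 .$$

Our denoisers qualify, because their derivatives are constant multiples of cumulants of laws on $[-B,B]$. For the input $z=z_t$, the function $\eta_k$ is the posterior mean given two Gaussian observations of total precision $\gamma_k+t$. Hence $\mathcal E_k=E_k(t)$ by induction. The normalized error is at most $4B^2$, so for each $k$ and $t\ge0$,
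$$\frac1N\big\|\theta-\hat\theta^k(z_t,t)\big\|^2\longrightarrow E_k(t)\qquad\text{in }L^1.\tag{3}$$

## 4. Proof

The Bayes error, as a function of $t$, lies below the error of AMP. Lemmas 1–3 show that the areas under the two curves agree, so the curves agree (Lemma 4). Lemma 5 expresses the sampler's divergence as a difference of such areas.

### 4.1. The area under the AMP curve

**Lemma 1.** *For every $t\ge0$, the only solution of (1) is $E_\infty(t)$.*

*Proof.* Let $D(s)=\alpha/s-\psi(s)$ for $s>0$. Consider (1) at $t=0$ with noise value $d\ge0$. The substitution $s=\alpha/(d+E)$ is a bijection from its solutions with $d+E>0$ to the roots of $D(s)=d$. Since $\Delta<\Delta_{\rm AMP}$, the function $D$ has no zero and takes each value in $(0,\Delta]$ exactly once.

Let $D(s_0)=\Delta$. The function $D$ is continuous, with $D(0+)=\infty$ and $D(\infty)=0$. Therefore $D>\Delta$ on $(0,s_0)$ and $0<D\le\Delta$ on $[s_0,\infty)$. On the latter interval $D$ is injective, hence strictly decreasing.

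Now let $E$ solve (1) and put $s=t+\alpha/(\Delta+E)$. Then $E=\psi(s)$ and $(s-t)(\Delta+\psi(s))=\alpha$, that is,
$$\Delta=D(s)+\frac ts\big(\Delta+\psi(s)\big).$$
This forces $s\ge s_0$, where the right side is strictly decreasing. So $s$ is unique, and so is $E$. ∎

Define the usual potential
$$\Psi(t,E)=i\Big(t+\frac{\alpha}{\Delta+E}\Big)+\alpha\,c(E),\qquad c(E)=\frac12\Big[\log\Big(1+\frac E\Delta\Big)-\frac{E}{\Delta+E}\Big],$$
and put $\Phi(t)=\Psi(t,E_\infty(t))$.

**Lemma 2.** *For every $U>0$,*
$$\frac12\int_0^UE_\infty(t)\,dt\le i(U)-\Phi(0)+\frac{\alpha}{2\Delta U}.$$

*Proof.* Since $i'=\psi/2$,
$$\partial_E\Psi(t,E)=\frac{\alpha}{2(\Delta+E)^2}\Big[E-\psi\Big(t+\frac\alpha{\Delta+E}\Big)\Big].$$
The bracket is nonpositive at $E=0$ and positive for $E>v$. By Lemma 1 it vanishes only at $E_\infty(t)$. Thus $\Phi(t)=\min_{E\ge0}\Psi(t,E)$. As a minimum of $(v/2)$-Lipschitz functions, $\Phi$ is Lipschitz.

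The function $\Psi(\cdot,E_\infty(t))$ touches $\Phi$ from above at $t$. So at every $t>0$ where $\Phi$ is differentiable,
$$\Phi'(t)=(\partial_t\Psi)(t,E_\infty(t))=\tfrac12E_\infty(t).$$
The left side of the lemma therefore equals $\Phi(U)-\Phi(0)$. Finally, since $i'(s)\le1/(2s)$,
$$\Phi(U)\le\Psi(U,0)=i(U+\alpha/\Delta)\le i(U)+\frac{\alpha}{2\Delta U}.\qquad∎$$

### 4.2. The area under the Bayes curve

Fix $N$. Take an infinite sequence of measurements
$$Y_j=\langle a_j,\theta\rangle+\sqrt\Delta\,w_j,$$
with independent $a_j\sim\mathcal N(0,N^{-1}\mathrm{Id})$ and $w_j\sim\mathcal N(0,1)$. Let $\mathcal D_m=(a_j,Y_j)_{j\le m}$. We identify $\mathcal D_M$ with $(\sqrt\alpha\,\phi,\sqrt\alpha\,y)$. Put
$$I_m(t)=I(\theta;\mathcal D_m,z_t),\qquad \rho_m(t)=\frac1N\,\mathbb E\big\|\theta-\mathbb E[\theta\mid\mathcal D_m,z_t]\big\|^2\in[0,v].$$
Each $\rho_m$ is continuous, by dominated convergence. Applying I-MMSE conditionally on $\mathcal D_m$ gives the first relation below, and discarding $\mathcal D_m$ gives the second:
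$$I_m'(t)=\frac N2\rho_m(t),\qquad I_m(t)\ge I_0(t)=N\,i(t).\tag{4}$$

**Lemma 3.** *For every $E\ge0$,*
$$I_M(0)\le N\,\Psi(0,E)+\frac{v\sqrt M}{2\Delta}.$$

*Proof.* Let $\mathcal F=(\mathcal D_m,z_t)$, and let $h$ denote differential entropy. The vector $a_{m+1}$ is independent of $(\theta,\mathcal F)$. So the residual
$$R=Y_{m+1}-\langle a_{m+1},\mathbb E[\theta\mid\mathcal F]\rangle$$
has second moment $\Delta+\rho_m(t)$. Conditioning reduces entropy, and the Gaussian maximizes entropy at a given second moment. Hence the chain rule gives
$$0\le I_{m+1}(t)-I_m(t)=h(R\mid a_{m+1},\mathcal F)-\tfrac12\log(2\pi e\Delta)\le\tfrac12\log\Big(1+\frac{\rho_m(t)}\Delta\Big).\tag{5}$$

The concave function $\rho\mapsto\frac12\log(1+\rho/\Delta)$ lies below its tangent at $E$, which is $c(E)+\rho/(2(\Delta+E))$. With $\kappa=1/(N(\Delta+E))$, relations (4) and (5) yield
$$I_{m+1}(t)-I_m(t)-\kappa I_m'(t)\le c(E).\tag{6}$$

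We now trade side information for measurements at the rate $\kappa$. Let $\nu_\lambda$ be Poisson with mean $\lambda$, and define
$$F(\lambda)=\mathbb E\,I_{\nu_\lambda}\big(\kappa(M-\lambda)\big)=\sum_{m\ge0}e^{-\lambda}\frac{\lambda^m}{m!}\,I_m\big(\kappa(M-\lambda)\big),\qquad 0\le\lambda\le M .$$
By (4) and (5), $I_m'$ is bounded and $I_m$ grows at most linearly in $m$. So we may differentiate term by term, and (6) gives
$$F'(\lambda)=\mathbb E\Big[\big(I_{\nu_\lambda+1}-I_{\nu_\lambda}-\kappa I'_{\nu_\lambda}\big)\big(\kappa(M-\lambda)\big)\Big]\le c(E).$$
Since $\kappa M=\alpha/(\Delta+E)$, integrating gives
$$\mathbb E\,I_{\nu_M}(0)=F(M)\le N\,i(\kappa M)+Mc(E)=N\,\Psi(0,E).$$
Finally, $m\mapsto I_m(0)$ is $v/(2\Delta)$-Lipschitz by (5), and $\mathbb E|\nu_M-M|\le\sqrt M$. ∎

**Lemma 4.** *As $N\to\infty$, $\displaystyle\int_0^T|\rho_M(t)-E_\infty(t)|\,dt\to0$.*

*Proof.* Fix $U\ge T$. The posterior mean has no larger error than any AMP iterate, so (3) gives $\limsup_N\rho_M(t)\le E_\infty(t)$ for each $t$. By bounded convergence,
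$$\int_0^U(\rho_M-E_\infty)_+\,dt\to0 .$$
In the other direction, apply (4), then Lemma 3 with $E=E_\infty(0)$, then Lemma 2:
$$\frac12\int_0^U\rho_M\,dt=\frac{I_M(U)-I_M(0)}N\ \ge\ i(U)-\Phi(0)-o(1)\ \ge\ \frac12\int_0^UE_\infty\,dt-\frac{\alpha}{2\Delta U}-o(1).$$
Since $|x|=2x_+-x$, the two displays give
$$\limsup_{N}\int_0^U|\rho_M-E_\infty|\,dt\le\frac{\alpha}{\Delta U}.$$
Restrict the integral to $[0,T]$ and let $U\to\infty$. ∎

### 4.3. From areas to sampling

Define two functions of the data $(\phi,y)$. The first is
$$S_N=\frac{\delta}{2N}\sum_{l=0}^{L-1}\mathbb E\Big[\big\|\theta-\hat\theta^K(z_{l\delta},l\delta)\big\|^2\ \Big|\ \phi,y\Big].$$
The second, $J_N$, is $1/N$ times the mutual information between $\theta$ and $z_T$ under their conditional law given $(\phi,y)$. Note that $J_N$ does not depend on $K$ or $L$.

**Lemma 5.** $\ \frac1ND_{\rm KL}(\mathsf P\|\mathsf Q)=S_N-J_N$.

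*Proof.* Condition on $(\phi,y)$ throughout. Let $\mathbf z=(z_{l\delta})_{1\le l\le L}$, and let $\mathsf P_\theta$ be its law given $\theta$. Taking expectations in $\log\frac{d\mathsf P_\theta}{d\mathsf Q}=\log\frac{d\mathsf P_\theta}{d\mathsf P}+\log\frac{d\mathsf P}{d\mathsf Q}$ gives
$$\mathbb E\,D_{\rm KL}(\mathsf P_\theta\|\mathsf Q)=I(\theta;\mathbf z)+D_{\rm KL}(\mathsf P\|\mathsf Q).$$

Under $\mathsf P_\theta$ and under $\mathsf Q$, each increment given the past is Gaussian with covariance $\delta\,\mathrm{Id}$. The means are $\delta\theta$ and $\delta\hat\theta^K(z_{l\delta},l\delta)$ respectively. By the chain rule, the left side equals $NS_N$, which is finite.

The density of $\mathsf P_\theta$ depends on $\theta$ only through the factor $\exp\{\langle\theta,z_T\rangle-T\|\theta\|^2/2\}$. So $z_T$ is sufficient for $\theta$, and $I(\theta;\mathbf z)=NJ_N$. ∎

**Proof of the Theorem.** Put
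$$A=\frac12\int_0^TE_\infty(t)\,dt,\qquad A_{K,L}=\frac\delta2\sum_{l=0}^{L-1}E_K(l\delta).$$
We have $E_K\downarrow E_\infty$, and $E_\infty$ is nonincreasing with values in $[0,v]$. Comparing the left Riemann sum with the integral gives
$$A\le A_{K,L},\qquad \lim_{K\to\infty}A_{K,L}\le A+\frac{\delta v}2.\tag{7}$$

By (3) and conditional Jensen, $S_N\to A_{K,L}$ in $L^1$. By (4) and Lemma 4,
$$\mathbb EJ_N=\frac{I_M(T)-I_M(0)}{N}=\frac12\int_0^T\rho_M\,dt\longrightarrow A .$$

KL divergence is nonnegative, so Lemma 5 gives $J_N\le S_N$ for every choice of $K$ and $L$. Hence, by (7),
$$\limsup_N\mathbb E(J_N-A)_+\le\inf_{K,L}\,(A_{K,L}-A)=0 .$$
Together with $\mathbb EJ_N\to A$, this shows that $J_N\to A$ in $L^1$. Lemma 5 now gives (b).

For (a), choose $\delta=T/L$ with $\delta v<2\varepsilon$. By (7), $A_{K,L}-A<\varepsilon$ for all large $K$. Fix such a $K$. Data processing and (b) give
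$$\frac1ND_{\rm KL}\big(P_{z_T/T}\,\big\|\,P_{\theta^{\rm alg}}\big)\le\frac1ND_{\rm KL}(\mathsf P\|\mathsf Q)\le\varepsilon$$
with probability tending to one. ∎

## 5. Two remarks

**A weaker hypothesis.** The assumption $\Delta<\Delta_{\rm AMP}$ was used only in Lemma 1. The Theorem therefore holds whenever (1) has a unique solution for every $t\ge0$.

For example, this is so for every bounded prior and every $\Delta>0$ once $\alpha>3$. With $Y=\sqrt sX+G$, one has $\psi'(s)=-\mathbb E[\operatorname{Var}(X\mid Y)^2]$ by [16, Proposition 9]. Also $s\operatorname{Var}(X\mid Y)=\operatorname{Var}(G\mid Y)\le\mathbb E[G^2\mid Y]$, so $|\psi'(s)|\le3/s^2$. (A similar bound appears in [7].) The right side of (1) is then $(3/\alpha)$-Lipschitz in $E$, hence a contraction. This gives Corollary 1 of [1] without its regularity assumption.

**The parameters need not depend on $T$.** For $K\ge1$, both $E_K(t)$ and $E_\infty(t)$ lie in $[\psi(t+\alpha/\Delta),\psi(t)]$. The lengths of these intervals are summable over $t=0,\delta,2\delta,\dots$, by telescoping. Dominated convergence then gives $\sum_{l\ge0}(E_K-E_\infty)(l\delta)\to0$ as $K\to\infty$. So one pair $(K,\delta)$ achieves accuracy $\varepsilon$ in (a) for every fixed $T\in\delta\mathbb N$.

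## References

1. H. Cui, Z. Yu, J. Liu. Sampling from the random linear model via stochastic localization up to the AMP threshold. arXiv:2407.10763.
2. A. El Alaoui, A. Montanari, M. Sellke. Sampling from the Sherrington–Kirkpatrick Gibbs measure via algorithmic stochastic localization. *FOCS*, 2022.
3. A. Montanari, Y. Wu. Posterior sampling in high dimension via diffusion processes. arXiv:2304.11449.
4. J. Barbier, N. Macris, M. Dia, F. Krzakala. Mutual information and optimality of approximate message-passing in random linear estimation. *IEEE Trans. Inf. Theory* 66, 2020.
5. J. Barbier, F. Krzakala, N. Macris, L. Miolane, L. Zdeborová. Optimal errors and phase transitions in high-dimensional generalized linear models. *PNAS* 116, 2019.
6. G. Reeves, H. D. Pfister. Information-theoretic proofs for diffusion sampling. arXiv:2502.02305.
7. G. Reeves, H. D. Pfister. The replica-symmetric prediction for compressed sensing with Gaussian matrices is exact. arXiv:1607.02524.
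8. S. B. Korada, N. Macris. Tight bounds on the capacity of binary input random CDMA systems. *IEEE Trans. Inf. Theory* 56, 2010.
9. A. Montanari, D. Tse. Analysis of belief propagation for non-linear problems: the example of CDMA (or: how to prove Tanaka's formula). *IEEE Information Theory Workshop*, 2006.
10. S. Franz, M. Leone. Replica bounds for optimization problems and diluted spin systems. *J. Stat. Phys.* 111, 2003.
11. J.-C. Mourrat. Hamilton–Jacobi equations for mean-field disordered systems. *Ann. Henri Lebesgue* 4, 2021.
12. D. Guo, S. Shamai, S. Verdú. Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inf. Theory* 51, 2005.
13. M. Bayati, A. Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. *IEEE Trans. Inf. Theory* 57, 2011.
14. R. Berthier, A. Montanari, P.-M. Nguyen. State evolution for approximate message passing with non-separable functions. *Inf. Inference* 9, 2020; arXiv:1708.03950.
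15. H. Liu, C. Rush, D. Baron. An analysis of state evolution for approximate message passing with side information. *ISIT*, 2019; arXiv:1902.00150.
16. D. Guo, Y. Wu, S. Shamai, S. Verdú. Estimation in Gaussian noise: properties of the minimum mean-square error. *IEEE Trans. Inf. Theory* 57, 2011.
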